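\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[The second homotopy group and the homology of quotients]{The second homotopy group and the homology of quotients by Hamiltonian Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected compact Lie group $G$ act on a connected symplectic manifold $M$ with a proper moment map, and let $M_a$ be any nonempty reduced space. Hui Li proved that $\pi_1(M_a)\cong\pi_1(M/G)$, and that this group is $\pi_1(M)$ when $M$ is compact. We prove that the inclusion of $M_a$ in $M/G$ is $2$-connected, which is the best possible bound. For compact $M$, we express $\pi_2(M/G)$ as the quotient of $\pi_2(M)$ by explicit spheres. We also prove a statement in all degrees: each integral homology class of $M$ is homologous in $M/G$ to a class of $M_a$.
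\end{abstract}
\maketitle

\section{Introduction}

Throughout, $G$ is a connected compact Lie group, and $(M,\omega)$ is a connected symplectic manifold on which $G$ acts with an equivariant moment map $\phi\colon M\to\mathfrak g^*$. Let $a\in\phi(M)$ have coadjoint stabilizer $G_a$. The reduced space $M_a=\phi^{-1}(G\cdot a)/G=\phi^{-1}(a)/G_a$ is a closed subset of $M/G$, so $M$ and $M_a$ can be compared through the maps
$$M\xrightarrow{\ q\ }M/G\xleftarrow{\ i_a\ }M_a .$$
The quotients are usually singular. We treat them as topological spaces, not as orbifolds. Homology has integer coefficients unless others are shown. Our starting point is the following theorem of Li.

\begin{theorem}[\cite{L2}, \cite{L3}]\label{thmLi}
If $M$ is compact, then $\pi_1(M)\cong\pi_1(M/G)\cong\pi_1(M_a)$ for all $a\in\phi(M)$. The second isomorphism holds whenever $\phi$ is proper.
\end{theorem}

Circle actions were treated earlier in \cite{L1} and \cite{GSD}. There are also versions for GIT quotients \cite{BHP} and for presymplectic manifolds \cite{L4}. In degrees above one, the closest results known to us concern tori. Karshon and Tolman \cite{KT} determined $M/G$ in complexity one. Ayzenberg and Masuda \cite{AM} showed that the orbit space of an equivariantly formal torus action with isolated fixed points has no rational homology in degrees $1$ and $2$, with stronger conclusions under conditions on the weights and stabilizers.

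The isomorphisms of Theorem~\ref{thmLi} do not extend to $\pi_2$. Let $S^1$ act on $M=\CP^2$ with weights $0,1,2$. Then $M/S^1$ is a $3$-sphere, and $M_a$ is a point at the two extreme values and a $2$-sphere otherwise (see \cite{KT}). So $q$ and $i_a$ need not be injective on $\pi_2$, and need not be surjective on $\pi_3$.

In this paper, we show that both maps have the highest connectivity which this example allows.

\begin{theorem}\label{thmconn}
Assume that $\phi$ is proper. Then for every $a\in\phi(M)$, the inclusion $i_a$ is $2$-connected. That is, it induces an isomorphism on $\pi_1$ and a surjection on $\pi_2$.
\end{theorem}

For $q$, we also determine the kernel on $\pi_2$. It is generated by the following spheres.

\begin{definition}\label{defcap}
A \textbf{cap} at $x\in M$ is a pair $(\xi,\gamma)$, where $\xi\in\mathfrak g$ and $\gamma$ is a path, fixed pointwise by $\exp\xi$, from $x$ to a zero of the vector field $\xi_M$. We identify the cap with the disk $(s,t)\mapsto\exp(t\xi)\gamma(s)$, where $s\in[0,1]$ and $t\in\R/\Z$. Its boundary is the loop $\exp(t\xi)x$ in $G\cdot x$.

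Two caps at $x$ with the same $\xi$ form a \textbf{swept sphere}. Three caps at $x$, together with a null-homotopy in $G\cdot x$ of the product of their boundary loops, form a \textbf{tripod sphere}.
\end{definition}

We regard these spheres as elements of $\pi_2(M)$ by joining them to the base point in all possible ways.

\begin{theorem}\label{thmpi2}
Assume that $M$ is compact. Then $q$ is $2$-connected, and it induces an isomorphism
$$\pi_2(M)/\Sigma\cong\pi_2(M/G),$$
where $\Sigma$ is the subgroup generated by the tripod spheres. If $G$ is a torus, then $\Sigma$ is generated by the swept spheres.
\end{theorem}

Thus $\pi_2(M)/\Sigma$ is a quotient of $\pi_2(M_a)$ for every $a$. Our last theorem compares $M$ with its reduced spaces in all degrees.

\begin{theorem}\label{thmhom}
Assume that $\phi$ is proper. Then for every $a\in\phi(M)$ and every $k$,
\begin{equation}\label{eqincl}
q_*H_k(M)\subset i_{a*}H_k(M_a)\quad\text{in } H_k(M/G).
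\end{equation}
If $M$ is compact, then moreover:
\begin{enumerate}
\item[(a)] $q_*H_k(M)=\bigcap_{a\in\phi(M)} i_{a*}H_k(M_a)$;
\item[(b)] the inclusion \eqref{eqincl} has finite index if $a$ is a regular value;
\item[(c)] it is an equality if $G_a$ is a torus which acts freely on $\phi^{-1}(a)$.
\end{enumerate}
\end{theorem}

Composing with the classifying map of the universal cover of $M/G$, we get the following.

\begin{corollary}
Let $M$ be compact, and let $\pi=\pi_1(M)\cong\pi_1(M_a)$. The image of $H_k(M)$ in the group homology $H_k(\pi)$ is contained in that of $H_k(M_a)$, with equality in case \textup{(c)}. In particular, $H_k(M)\to H_k(\pi)$ is zero for $k>\min_a\dim M_a$.
\end{corollary}

Three examples mark the limits of these results. Swept spheres need not generate $\Sigma$ when $G=SO(3)$ (Example~\ref{exso3}). At a singular value, \eqref{eqincl} can have infinite index (Example~\ref{exsing}). The analogue of \eqref{eqincl} for homotopy groups is false (Example~\ref{expi5}).

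Let us describe the proofs. For Theorem~\ref{thmconn}, we reduce to $a=0$ and push disks in $M/G$ down the levels of $|\phi|^2$, the function used by Kirwan \cite{K}. This is possible because the part of $M/G$ just below a given point is simply connected. As in \cite{L2}, that local fact comes from Armstrong's theorem. For Theorem~\ref{thmpi2}, we use the moment map value furthest from the origin, again following \cite{L2}, and an equivariant cell decomposition.

For Theorem~\ref{thmhom}, we use the Euler class argument of Atiyah and Bott \cite{AB} on Kirwan's strata. The main observation is that a nonzero multiple of the Euler class of a stratum cannot come from the orbit space. Euler classes can be zero divisors in cohomology with finite coefficients, so we work in Morava $K$-theory. The passage from Morava $K$-theory to integral statements is due, in symplectic topology, to Abouzaid, McLean and Smith \cite{AMS}. It was applied to equivariant formality in \cite{BP}, and Pomerleano and Teleman \cite{PT} combined it with the Atiyah--Bott argument to prove integral Kirwan surjectivity.

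The paper is organized as follows. Section 2 collects topological tools. In Section 3, we study $|\phi|^2$ in the local normal form. Sections 4, 5 and 6 contain the proofs of Theorems~\ref{thmconn}, \ref{thmpi2} and \ref{thmhom}. We do not use Theorem~\ref{thmLi}.

\section{Lie group actions and $2$-connected maps}

A map is $k$-connected if, for all base points, it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$. Simply connected spaces are understood to be nonempty and path connected. Any map from a simply connected space to a contractible space is $2$-connected. The next lemma is standard.

\begin{lemma}\label{lemlocal}
Let $h\colon X\to Y$ be continuous. Assume that $Y$ has a basis of open sets $U$ for which $h^{-1}(U)\to U$ is $2$-connected. Then $h$ is $2$-connected.
\end{lemma}

\begin{proof}
Call an open set $U\subset Y$ $j$-good if $h^{-1}(U)\to U$ is $j$-connected. If $U$ and $U'$ are $j$-good and $U\cap U'$ is $(j-1)$-good, then $U\cup U'$ is $j$-good (\cite[Section 6.7]{tD}). Every open set is $0$-good, being a union of basic sets. Let $j=1$ or $2$, and assume that every open set is $(j-1)$-good. Then finite unions of basic sets are $j$-good. Since spheres and disks are compact, every open set is $j$-good.
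\end{proof}

\begin{theorem}[Armstrong \cite{A}]\label{thmarm}
Let a compact Lie group $H$ act on a compact simply connected manifold $X$. Then $\pi_1(X/H)$ is the quotient of $H$ by the subgroup generated by the identity component and the elements which have a fixed point.
\end{theorem}

\begin{lemma}\label{lemsc}
Let $H$ be a compact Lie group, possibly disconnected.
\begin{enumerate}
\item If $H\subset G$ and $\mathcal O$ is a coadjoint orbit of $G$, then $\mathcal O/H$ is simply connected.
\item Let $V\ne0$ be a unitary representation of $H$, with unit sphere $S(V)$. If some $\beta\in\mathfrak h$ is fixed by $H$ and acts invertibly on $V$, then $S(V)/H$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orbit $\mathcal O$ is simply connected. Each element of $H$ lies in a maximal torus of $G$, so it has a fixed point in $\mathcal O$. Apply Theorem~\ref{thmarm}.

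(2) If $\dim_{\mathbb C}V=1$, the quotient is a point. Otherwise $S(V)$ is simply connected. Each $h\in H$ commutes with $\beta$, so they have a common unit eigenvector. The eigenvalue of $\beta$ is nonzero, so $h\exp(s\beta)$ fixes this vector for some $s\in\R$. Apply Theorem~\ref{thmarm} again.
\end{proof}

We will use three facts about Euclidean neighborhood retracts (ENRs); see \cite{Hu}. A finite dimensional, locally compact, locally contractible, separable metric space is an ENR. A compact ENR is a retract of a finite complex. If an ENR $A$ is closed in an ENR $X$, then some neighborhood of $A$ can be deformed into $A$, inside $X$, keeping $A$ fixed.

\section{Local normal form theorem and the moment map square}

Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Fix a maximal torus $T$ and a closed Weyl chamber $\mathfrak t_+$. We first recall two theorems.

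\begin{theorem}[Convexity; see \cite{S}, \cite{Kn}]\label{thmconvex}
If $\phi$ is proper, then $\triangle=\phi(M)\cap\mathfrak t_+$ is convex, and the induced map $M/G\to\triangle$ is open and has connected fibers.
\end{theorem}

\begin{theorem}[Local normal form; \cite{GS}, \cite{Ma}]\label{thmform}
Let $x\in M$ have stabilizer $H$, let $\beta=\phi(x)$, and let $\mathfrak m$ be the orthogonal complement of $\mathfrak h$ in $\mathfrak g_\beta$. There is a unitary representation $V$ of $H$, with quadratic moment map $\psi\colon V\to\mathfrak h$, such that a neighborhood of $G\cdot x$ is equivariantly diffeomorphic to a neighborhood of the zero section of $G\times_H(\mathfrak m\times V)$, and
$$\phi([g,\nu,v])=\mathrm{Ad}_g(\beta+\nu+\psi(v)).$$
\end{theorem}

For the rest of this section, assume that $\phi$ is proper and that $0\in\phi(M)$. Let $f=|\phi|^2$. We also regard $f$ as a function on $Q=M/G$, and we write $Q_{\le t}$ and $Q_{<t}$ for its sublevel sets.

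\begin{lemma}\label{lemlink}
In the notation of Theorem~\ref{thmform}, assume that $t=f(x)>0$.
\begin{enumerate}
\item If $x$ is a critical point of $f$, then $\beta\in\mathfrak h$, the negative space $V_-$ of the Hessian is nonzero, and $\beta$ acts invertibly on $V_-$.
\item The image of $x$ in $Q$ has arbitrarily small open neighborhoods $U$ such that $U\cap Q_{\le t}$ is contractible and $U\cap Q_{<t}$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
We will take $U=B/H$, where $B$ is an invariant neighborhood of $0$ in $\mathfrak m\times V$.

Assume first that the component $\beta_{\mathfrak m}$ of $\beta$ in $\mathfrak m$ is nonzero. This vector is fixed by $H$, and $df_0(\nu,v)=2\langle\beta_{\mathfrak m},\nu\rangle$. So $x$ is not critical. Replacing the linear coordinate along $\beta_{\mathfrak m}$ by $f-t$ gives an equivariant chart. Let $B$ be a small ball in this chart. Then $B\cap\{f\le t\}$ and $B\cap\{f<t\}$ are invariant convex sets, and their quotients are contractible.

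Now assume that $\beta\in\mathfrak h$. The Hermitian form $2\langle\beta,\psi(v)\rangle$ is $H$-invariant, and its kernel is the kernel of $\beta$. Split $V=V_-\oplus V_0\oplus V_+$ by the signs of its eigenvalues. Then $\psi(v)=\psi(v_-)+\psi(v_0)+\psi(v_+)$. After rescaling the invariant norms on the eigenspaces,
\begin{equation}\label{eqf}
f-t=|\nu|^2+|v_+|^2-|v_-|^2+|\psi(v)|^2 .
\end{equation}
If $V_-$ were zero, $x$ would be a local minimum of $f$. This is impossible by Theorem~\ref{thmconvex}, since $\triangle$ is convex and contains $0$, and $Q\to\triangle$ is open. This proves (1).

Choose $c$ with $|\psi(w)|\le c|w|^2$ on each of the three summands. Let
$$B=\{|\nu|,\ |v_-|,\ |v_0|,\ |v_+|<\delta\},$$
where $\delta$ is small and $c\delta<1/6$. Multiplying $(\nu,v)$ by $s\in[0,1]$ multiplies the quadratic part of \eqref{eqf} by $s^2$ and the nonnegative last term by $s^4$. So $B\cap\{f\le t\}$ is star shaped, and its quotient is contractible.

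The derivative of $f$ along the radial vector field of $V_\pm$ is
$$\pm2|v_\pm|^2+4\langle\psi(v),\psi(v_\pm)\rangle .$$
On $B$, the second term has absolute value at most $12c^2\delta^2|v_\pm|^2\le|v_\pm|^2$. Hence $f$ does not increase when we shrink $\nu$, shrink $v_+$, or expand $v_-$. Also, $v_-\neq0$ wherever $f<t$. Shrink $\nu$ and $v_+$ to zero, and then expand $v_-$ to length $\delta/2$ if it is shorter. This deforms $B\cap\{f<t\}$ equivariantly into
$$A=\{\nu=0,\ v_+=0,\ |v_0|<\delta,\ \delta/2\le|v_-|<\delta\}.$$
On all of $A$ we have $f-t\le-\delta^2/4+9c^2\delta^4<0$. So $A$ is an equivariant deformation retract of $B\cap\{f<t\}$. Finally, $A/H\simeq S(V_-)/H$ is simply connected by Lemma~\ref{lemsc}.
\end{proof}

\begin{remark}\label{remenr}
The space $Q$ is locally contractible by Theorem~\ref{thmform}. So is $Q_{\le t}$ for $t>0$, by Lemma~\ref{lemlink}. So is $Q_{\le0}=M_0$, which is locally the cone $\psi^{-1}(0)/H$. All these spaces are therefore ENRs.
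\end{remark}

In Section 6 we will also need the global stratification defined by $f$. It is due to Kirwan, and the retraction is due to Duistermaat.

\begin{theorem}[{\cite[Sections 4, 9, 10]{K}, \cite{Le}}]\label{thmstrata}
For a suitable invariant metric, the following holds for each connected component $C$ of the critical set of $f$. The image $\phi(C)$ is a single coadjoint orbit. The points whose negative gradient trajectories converge to $C$ form an invariant submanifold $S_C$, and the flow is an equivariant deformation retraction of $S_C$ onto $C$. The normal space of $S_C$ at $x\in C$ is isomorphic, as a representation of the stabilizer, to the negative space of the Hessian. The set $\overline{S_C}-S_C$ lies in the union of the $S_{C'}$ with $f(C')>f(C)$. Each sublevel set contains only finitely many components $C$.
\end{theorem}

\section{Proof of Theorem 2}

The proof consists of two lemmas.

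\begin{lemma}\label{lemzero}
If $\phi$ is proper and $0\in\phi(M)$, then $M_0\to M/G$ is $2$-connected.
\end{lemma}

\begin{lemma}\label{lemshift}
For each coadjoint orbit $\mathcal O$, the projection $(M\times\mathcal O)/G\to M/G$ is $2$-connected.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmconn}]
Give $\mathcal O=G\cdot a$ the negative of its usual symplectic form, and let $N=M\times\mathcal O$. The moment map $(x,\eta)\mapsto\phi(x)-\eta$ of $N$ is proper. The projection $N/G\to M/G$ maps $N_0$ homeomorphically onto $M_a$. So $i_a$ is the composition of $N_0\to N/G$ and $N/G\to M/G$, and both are $2$-connected.
\end{proof}

The identification $M_a\cong N_0$ also shows that $M_a$ is a compact ENR. It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~\ref{lemzero}]
By Lemmas~\ref{lemlocal} and \ref{lemlink}, the inclusion $Q_{<t}\to Q_{\le t}$ is $2$-connected for each $t>0$. Here, at points where $f<t$, we use neighborhoods contained in $Q_{<t}$.

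Let $u\colon(D^k,\partial D^k)\to(Q,M_0)$ be a map, with $k\le2$. We must deform it into $M_0$ relative to the boundary. Let $t$ be the infimum of the numbers $t'\geq 0$ such that $u$ can be so deformed into $Q_{\le t'}$. By Remark~\ref{remenr}, a neighborhood of $Q_{\le t}$ deforms into $Q_{\le t}$, keeping this set fixed. Since $f$ is proper, the neighborhood contains $Q_{\le t'}$ for some $t'>t$. Hence $u$ can be deformed into $Q_{\le t}$.

If $t>0$, then $u$ can be deformed further into $Q_{<t}$. By compactness, its image then lies in $Q_{\le t'}$ for some $t'<t$. This contradicts the choice of $t$, so $t=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemshift}]
The contractible sets $B/H$, where $B$ is a small ball in a slice $\mathfrak m\times V$, form a basis of $M/G$. The preimage of $B/H$ is $(B\times\mathcal O)/H\simeq\mathcal O/H$. It is simply connected by Lemma~\ref{lemsc}, so Lemma~\ref{lemlocal} applies.
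\end{proof}

\begin{remark}
Let $\widehat G\subset G$ be a closed subgroup which contains the identity component of every stabilizer. For connected $\widehat G$, it is shown in \cite{L3} that $\phi^{-1}(G\cdot a)/\widehat G$ and $M/\widehat G$ have the same fundamental group. This inclusion is also $2$-connected, even if $\widehat G$ is disconnected. Indeed, $M/\widehat G$ is locally $(\widehat{\mathfrak g}^{\perp}\times\mathfrak m\times V)/(\widehat G\cap H)$, the function $f$ does not depend on the first factor, and $\widehat G\cap H$ has Lie algebra $\mathfrak h$. So the proofs of Lemmas~\ref{lemlink}, \ref{lemzero} and \ref{lemshift} apply with $\widehat G\cap H$ in place of $H$.
\end{remark}

\section{Proof of Theorem 3}

In this section $M$ is compact. We begin with an observation from \cite[Section 6]{L2}.

\begin{lemma}\label{lemvertex}
Let $b\in\phi(M)$ have maximal norm, and let $F=\phi^{-1}(b)$. Then $q$ maps $F$ homeomorphically onto $M_b$, and $\pi_1(F)\to\pi_1(M)$ is surjective.
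\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $F$ is the maximum set of $\langle\phi,b\rangle$. This is a Morse--Bott function with symplectic critical manifolds and with even indices and coindices. So $F$ is a connected symplectic submanifold, and $M$ is built from it by attaching disk bundles of rank at least $2$. This gives the surjectivity. The connected group $G_b$ acts on $F$ with constant moment map, hence trivially. So $M_b=F/G_b=F$.
\end{proof}

By Theorem~\ref{thmconn}, the composition $F\to M\to M/G$ is $2$-connected. It follows from Lemma~\ref{lemvertex} that $q$ is $2$-connected.

Let $\widetilde Q$ be the universal cover of $Q=M/G$. Since $q$ is an isomorphism on $\pi_1$, the pullback $X=M\times_Q\widetilde Q$ is the universal cover of $M$. The group $G$ acts on $X$ through the first factor, and $X/G=\widetilde Q$. Each point of $X$ has the same stabilizer as its image in $M$. Definition~\ref{defcap} makes sense in $X$, and tripod spheres of $X$ project to tripod spheres of $M$.

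\begin{lemma}\label{lemkernel}
The kernel of $H_2(X)\to H_2(\widetilde Q)$ is generated by the tripod spheres of $X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmpi2}]
We have seen that $q$ is $2$-connected. By the Hurewicz theorem, $\pi_2(M)=H_2(X)$ and $\pi_2(Q)=H_2(\widetilde Q)$. So the kernel of $q$ on $\pi_2$ is $\Sigma$, by Lemma~\ref{lemkernel}.

Swept spheres lie in this kernel, since their projections factor through an interval. Now let $G$ be a torus, and take a tripod sphere with caps $(\xi_i,\gamma_i)$ at $x$. Let $H$ be the stabilizer of $x$. The component of $M^H$ through $x$ is a compact Hamiltonian $G$-manifold, so it contains a path $\gamma_0$ from $x$ to a fixed point of $G$. Each $(\xi_i,\gamma_0)$ is a cap, and replacing $\gamma_i$ by $\gamma_0$ changes our sphere by a swept sphere. After the three replacements, the sphere factors through the cone on $G\cdot x$, mapped to $M$ by $(gx,s)\mapsto g\gamma_0(s)$. So it is null-homotopic.
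\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemkernel}]
The projection of a tripod sphere factors through a tree with three edges. So the tripod spheres lie in the kernel. For the converse we use two facts.

(i) \emph{If $\exp\xi$ fixes $x\in X$, then there is a cap $(\xi,\gamma)$ at $x$.} Consider the component of the fixed set of $\exp\xi$ in $M$ through the image of $x$. It is a compact symplectic submanifold, and $\xi_M$ is tangent to it. So $\xi_M$ vanishes at a maximum of $\langle\phi,\xi\rangle$ on it. Take a path in this component to such a point, and lift it to $X$.

(ii) \emph{Each based loop in $G/H$ is homotopic to a loop $\exp(t\xi)H$ with $\exp\xi\in H$.} Indeed, the loop lifts to a path in $G$ starting at $1$, and the exponential map of the universal cover of $G$ is surjective.

\smallskip
\emph{Step 1. The kernel is generated by cycles of the form}
\begin{equation}\label{eqcycle}
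c+\textstyle\sum_i\pm D_i,
\end{equation}
\emph{where $c$ is a $2$-chain in an orbit $O$ and the $D_i$ are caps at points of $O$.}

By \cite{I}, $X$ is a $G$-CW complex. Let $X^j$ be its skeleta. The orbits are connected, so $H_i(X^j,X^{j-1})=0$ for $i<j$, and $H_j(X^j,X^{j-1})$ is the cellular chain group $C_j(\widetilde Q)$. Therefore
$$H_2(X,X^1)\cong C_2(\widetilde Q)/\partial C_3(\widetilde Q)\cong H_2(\widetilde Q,\widetilde Q^1).$$
So each class in the kernel comes from $H_2(X^1)$.

The space $X^0$ is a disjoint union of orbits. We obtain $X^1$ from it by attaching cylinders $G/H_e\times[0,1]$. These are mapped to $X$ by $(gH_e,s)\mapsto g\gamma_e(s)$, where $\gamma_e$ is a path fixed by $H_e$. Thus $H_2(X^1,X^0)=\bigoplus_eH_1(G/H_e)$. By (ii), our class is represented by a chain in $X^0$ plus finitely many annuli $\exp(t\xi_e)\gamma_e(s)$, with $\exp\xi_e\in H_e$.

By (i), choose a cap $(\xi_e,\gamma)$ at $\gamma_e(1)$. The annulus is the difference between the cap $(\xi_e,\gamma_e\gamma)$ at $\gamma_e(0)$ and this cap. Now group the terms according to the orbits of $X^0$. These orbits are disjoint, so each group is a cycle, and it has the form \eqref{eqcycle}.

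\smallskip
\emph{Step 2. Each cycle \eqref{eqcycle} is homologous to a combination of tripod spheres.}

Fix $x\in O$. Translate the caps along paths in $G$, and add to $c$ the annuli traced by their boundaries. In this way we may assume that all the caps are at $x$. Since $O$ is path connected, we may then change $c$ by a boundary so that all vertices of its singular simplices are at $x$.

For each loop $\ell$ in $O$ based at $x$, use (i) and (ii) to choose a disk $D(\ell)$ with boundary $\ell$, consisting of a based homotopy in $O$ followed by a cap. Extend $D$ linearly. Reversing the orientation of a cap replaces $\xi$ by $-\xi$. So for each simplex $\sigma$ of $c$, the cycle $\sigma-D(\partial\sigma)$ is represented by a tripod sphere. The same holds for $D_i-D(\partial D_i)$, with a constant third cap. Add these cycles with their coefficients in \eqref{eqcycle}. The terms $D(\ell)$ cancel, because \eqref{eqcycle} has no boundary, and we recover \eqref{eqcycle}.
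\end{proof}

\begin{example}\label{exso3}
Let $P\cong\CP^3$ be the projective space of complex $2\times2$ matrices. Let $G=PU(2)\cong SO(3)$ act by left multiplication. Let the group $\Gamma\cong(\Z/2)^2\subset PU(2)$ generated by the Pauli matrices act by right multiplication. Each involution in $\Gamma$ fixes two lines, and these six lines are disjoint $G$-orbits. Let $\widehat P$ be the blow-up of $P$ along them. The nontrivial stabilizers of $\Gamma$ on $\widehat P$ are generated by complex reflections. So $M=\widehat P/\Gamma$ is a smooth projective variety, and the $G$ action is Hamiltonian for an invariant K\"ahler form.

The map $A\mapsto A^*A/\mathrm{tr}(A^*A)$ identifies $P/G$ with a $3$-ball on which $\Gamma$ acts linearly. The fibers of $M/G\to(P/G)/\Gamma$ are points and intervals $(\CP^1\times\CP^1)/G$. A surjection of compact ENRs with contractible, locally contractible fibers is a weak equivalence \cite{Sm}. Hence $\pi_2(M/G)=0$ and $\Sigma=\pi_2(M)$.

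The hyperplane class of $P$ induces a class $\eta\in H^2(\widehat P;\Q)^\Gamma=H^2(M;\Q)$. The matrices with zero second row form a line on which $\Gamma$ acts effectively. The quotient of its proper transform is a sphere in $M$ on which $\eta$ takes the value $1/4$. On the other hand, consider a swept sphere in $M$, and lift its path to $\widehat P$ (\cite[II.6.2]{Br}). Since $\Gamma$ has exponent $2$ and commutes with $G$, the lifted path is fixed by $\exp(2\xi)$. So twice the sphere lifts to $\widehat P$. Thus $\eta$ takes values in $\frac12\Z$ on swept spheres, and they do not generate $\Sigma$.
\end{example}

\section{Proof of Theorem 4}

For a $G$-space $X$, write $X_{hG}=X\times_GEG$ for the Borel construction. The map $q$ factors as $M\to M_{hT}\to M/G$. Let $I_k$ be the image of $H_k(M_{hT})$ in $H_k(M/G)$. We will prove the following stronger form of \eqref{eqincl}.

\begin{lemma}\label{lemborel}
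If $\phi$ is proper, then $I_k\subset i_{a*}H_k(M_a)$ for every $a\in\phi(M)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmhom}]
Since $q_*H_k(M)\subset I_k$, the lemma gives \eqref{eqincl}. Let $M$ be compact. For the value $b$ of Lemma~\ref{lemvertex}, the map $i_b$ factors through $q$. Hence
$$q_*H_k(M)\subset I_k\subset i_{b*}H_k(M_b)\subset q_*H_k(M).$$
This proves (a), and it shows that $I_k=q_*H_k(M)$.

We may assume that $a\in\mathfrak t_+$. Consider the map
$$\rho\colon H_k(\phi^{-1}(a)_{hT})\to H_k(M_a).$$
The image of $i_{a*}\rho$ lies in $I_k$. In case (c), $\rho$ is an isomorphism. In case (b), the stabilizers on $\phi^{-1}(a)$ are finite, so $M_a$ has the rational homology of $\phi^{-1}(a)_{hG_a}$. As $T$ is a maximal torus of $G_a$, the map $\rho$ is then rationally surjective. Since $H_k(M_a)$ is finitely generated, $\rho$ has finite cokernel.
\end{proof}

To prove Lemma~\ref{lemborel}, we recall a version of Morava $K$-theory (see \cite[Chapter V]{EKMM} and \cite{AMS}). Fix a prime $p$ and integers $r,n\ge1$. Let $R=MU_{(p)}$ be complex cobordism localized at $p$. Choose polynomial generators of $R^*$ which include the usual classes $v_1,v_2,\dots$. Kill $p^r$ and all the generators except $v_n$, and invert $v_n$. This gives an $R$-module spectrum $K$ with coefficients
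$$K^*=(\Z/p^r)[v_n^{\pm1}],\qquad\deg v_n=-2(p^n-1).$$
We need no ring structure on $K$, only the following standard properties.

\begin{enumerate}
\item[(K1)] Complex vector bundles have Euler classes in $R$-cohomology and Thom isomorphisms in $K$-cohomology. Also, $K^*(Y\times\CP^\infty)=K^*(Y)[[z]]$ as a module over $R^*(Y)[[z]]$, where $z$ is the Euler class of the tautological line bundle $L$.
\item[(K2)] For $m\neq0$, the Euler class $[m](z)$ of $L^m$ has nonzero image in $\F_p[v_n^{\pm1}][[z]]$. Indeed, this image begins with $mz$ if $p\nmid m$ and with $v_nz^{p^n}$ if $m=p$, and $[mm']=[m]\circ[m']$.
\item[(K3)] Let $0\le k<2(p^n-1)$. For retracts $X$ of finite complexes of dimension less than $2(p^n-1)$, there is a natural isomorphism $K^k(X)\cong H^k(X;\Z/p^r)$. Indeed, the Atiyah--Hirzebruch spectral sequence has no room for differentials, and it has only one term in total degree $k$.
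\end{enumerate}

\begin{lemma}\label{lemeuler}
Let a torus $T'$ act on a connected compact ENR $D$, and let $Y=D_{hT'}$. Let $E$ be a complex vector bundle of positive rank on $Y\times\CP^\infty$, whose restriction to $\CP^\infty$ is a sum of bundles $L^m$ with $m\ne0$. If $y\in K^*(Y\times\CP^\infty)$ and $e(E)\,y$ is pulled back from $Y$, then $y=0$.
\end{lemma}

\begin{proof}
Let $F^s\subset K^*(Y)$ be the kernel of restriction to the $(s-1)$-skeleton of a CW model of $Y$. We first check that $\bigcap_sF^s=0$. The space $Y$ is the increasing union of its usual finite dimensional approximations $Y_l$, which are compact ENRs. Each group $K^i(Y_l)$ is finite, so $K^i(Y)=\varprojlim K^i(Y_l)$ by Milnor's exact sequence. Each map $Y_l\to Y$ factors up to homotopy through a skeleton, and the claim follows.

The $F^s$ are $R^*(Y)$-submodules, and the kernel of $R^*(Y)\to R^*$ maps $F^s$ into $F^{s+1}$. The quotient $F^s/F^{s+1}$ is a subquotient of $H^s(Y;K^*)$ on which $v_n$ is invertible. Refine the filtration by inserting the submodules $p^jF^s+F^{s+1}$ for $0<j<r$. We get a filtration
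$$K^*(Y)=P^0\supset P^1\supset\cdots,\qquad\textstyle\bigcap_iP^i=0.$$
Its quotients are $\F_p[v_n^{\pm1}]$-modules, and $R^*(Y)$ acts on them through the homomorphism $R^*(Y)\to R^*\to\F_p[v_n^{\pm1}]$.

Let $\bar e$ be the image of $e(E)$ in $\F_p[v_n^{\pm1}][[z]]$. It is a nonempty product of series $[m](z)$ with $m\neq 0$. By (K2), $\bar e=\lambda z^d+\cdots$ with $d\ge1$ and $\lambda\neq0$. Since $\lambda$ is homogeneous, it is a unit.

Suppose that $y\ne0$. Let $i$ be the largest index such that $P^i$ contains all the coefficients of $y$. The image $\bar y$ of $y$ in $(P^i/P^{i+1})[[z]]$ is nonzero. Then $\bar e\,\bar y$ is nonzero and divisible by $z$. So $e(E)\,y$ is not a constant power series, which is a contradiction.
\end{proof}

\begin{lemma}\label{lemvanish}
Let $N$ be a connected Hamiltonian $G$-manifold with proper moment map $\mu$. Assume that $0\in\mu(N)$, and that there is an equivariant map $N\to G/T$. Let $W=\{|\mu|^2<t\}$, where $t>0$. If $u\in K^*(W/G)$ vanishes on $N_0$, then its pullback $\hat u\in K^*(W_{hG})$ is zero.
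\end{lemma}

\begin{proof}
Write $K_G^*(X)=K^*(X_{hG})$. Let $C_0=\mu^{-1}(0),C_1,\dots,C_l$ be the critical components of $|\mu|^2$ in $W$, ordered by their values. In the notation of Theorem~\ref{thmstrata}, let $S_j=S_{C_j}\cap W$ and $U_j=S_0\cup\dots\cup S_j$. Then $U_j$ is open, $U_l=W$, and $S_j$ is a closed submanifold of $U_j$ which equivariantly deformation retracts onto $C_j$. In particular, $\hat u$ vanishes on $U_0$.

Let $j\ge1$, and assume that $\hat u$ vanishes on $U_{j-1}$. Let $E$ be the normal bundle of $S_j$. By Lemma~\ref{lemlink}, it has positive rank, and for $x\in C_j$ the element $\mu(x)$ acts on $E_x$ as an invertible skew operator. Polar decomposition of this operator gives an invariant complex structure on $E$ over $C_j$, and hence over $S_j$. So there is an exact Thom--Gysin sequence
$$K_G^{*-\operatorname{codim}S_j}(S_j)\to K_G^*(U_j)\to K_G^*(U_{j-1}).$$
Thus $\hat u|_{U_j}$ is the image of a class $y$, and $\hat u|_{S_j}=e(E)\,y$. It suffices to show that $y=0$.

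Write $C_j=G\times_TD$, where $D$ is the fiber of $C_j\to G/T$ over the base point. Since $C_j$ is a compact retract of a manifold, $D$ is a compact ENR. It is connected because $G/T$ is simply connected. The stabilizer of each $x\in D$ lies in $T$, so $\mu(x)\in\mathfrak t$ by Lemma~\ref{lemlink}. A coadjoint orbit meets $\mathfrak t$ in a finite set, so $\mu$ has a constant value $\beta$ on $D$.

The closure of $\exp(\R\beta)$ is a torus which fixes $D$ and has no zero weight on $E|_D$. Choose a circle $Z$ in it with no zero weight on $E|_D$, and split $T=T'\times Z$. Then
$$(S_j)_{hG}\simeq D_{hT}=D_{hT'}\times\CP^\infty .$$
The map from $D_{hT}$ to $W/G$ factors through $D_{hT'}$. So $e(E)\,y=\hat u|_{S_j}$ is pulled back from $D_{hT'}$. By Lemma~\ref{lemeuler}, $y=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemborel}]
We may assume that $a\in\mathfrak t_+$. Suppose that some $\alpha\in H_k(M_{hT})$ has image $\bar\alpha\notin i_{a*}H_k(M_a)$. For some prime $p$, there is a homomorphism $H_k(M/G)\to\Z/p^\infty$ which kills $i_{a*}H_k(M_a)$ but not $\bar\alpha$. Since $\Z/p^\infty$ is divisible, this homomorphism is a class
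$$u\in H^k(M/G;\Z/p^\infty)\quad\text{with}\quad u|_{M_a}=0\quad\text{and}\quad\langle u,\bar\alpha\rangle\ne0 .$$
As $M_a$ and $M/G$ are ENRs, $u$ vanishes on a neighborhood $\Omega$ of $M_a$.

Take $\epsilon$ in the interior of $\mathfrak t_+$, and let
$$N=M\times(G\cdot\epsilon)\times\big(G\cdot(a+\epsilon)\big),\qquad\mu(x,\zeta,\eta)=\phi(x)+\zeta-\eta,$$
where the last factor has the negative of its usual form. This factor is a copy of $G/T$. The moment map $\mu$ is proper, and it vanishes at $(x,\epsilon,a+\epsilon)$ when $\phi(x)=a$. On $\mu^{-1}(0)$, the distance from $\phi(x)$ to $G\cdot a$ is at most $2|\epsilon|$. Since $\phi$ is proper, we can choose $\epsilon$ so small that $N/G\to M/G$ maps $N_0$ into $\Omega$. Then the pullback of $u$ to $N/G$ vanishes on $N_0$.

Choose a finite complex $X$ and a map $X\to M_{hT}$ which carries $\alpha$. Compose it with the map $M_{hT}\to N_{hG}$ induced by $x\mapsto(x,\epsilon,a+\epsilon)$. For large $t$, the result is a map $X\to W_{hG}$, where $W=\{|\mu|^2<t\}$.

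The spaces $A=\{|\mu|^2\le t\}/G$ and $N_0$ are compact ENRs. So their cohomology with coefficients in $\Z/p^\infty$ is the direct limit of their cohomology with coefficients in $\Z/p^r$. Hence, for some $r$, the pullback of $u$ to $A$ comes from a class $u'\in H^k(A;\Z/p^r)$ which vanishes on $N_0$.

Choose $n$ so large that (K3) applies to $A$, $N_0$ and $X$ in degree $k$. Then $u'$ is an element of $K^k(A)$ which vanishes on $N_0$. By Lemma~\ref{lemvanish}, its pullback to $W_{hG}$ is zero. So its pullback to $K^k(X)=H^k(X;\Z/p^r)$ is zero. This gives $\langle u,\bar\alpha\rangle=0$, a contradiction.
\end{proof}

\begin{example}\label{exsing}
Let $S^1$ rotate the factors of $M=(S^2)^4$ diagonally, and let $\phi$ be the sum of the four heights. The critical values are $0,\pm2,\pm4$. The space $M_{-1}$ is $\CP^3$ blown up at four points, so its second Betti number is $5$. We obtain $M_0$ from it by collapsing six disjoint $2$-spheres, one for each fixed point on the zero level. Their classes are linearly dependent, so $H_3(M_0;\Q)\neq0$.

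Up to homotopy, $M/S^1$ is obtained from $M_0$ by attaching cones on copies of $\CP^2$ and $\CP^3$. Hence $H_4(M/S^1,M_0)=0$, and $i_0$ is injective on $H_3$. Since $H_3(M)=0$, the inclusion \eqref{eqincl} has infinite index for $a=0$ and $k=3$.
\end{example}

\begin{example}\label{expi5}
Let $S^1$ rotate the second factor of $\CP^2\times S^2$, and let $M$ be a small equivariant blow-up at a point of the maximum. The minimum is a copy of $\CP^2$. Its map to $M/S^1$ has a left inverse, induced by blowing down and projecting. So $q_*\pi_5(M)$ contains $\pi_5(\CP^2)=\Z$. At the maximal value $a$, the space $M_a$ is $\CP^2$ blown up at a point. This is an $S^2$-bundle over $S^2$, so $\pi_5(M_a)$ is finite. Therefore $q_*\pi_5(M)\not\subset i_{a*}\pi_5(M_a)$.
\end{example}

\begin{thebibliography}{EKMM}

\bibitem[AMS]{AMS} M. Abouzaid, M. McLean and I. Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.

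\bibitem[A]{A} M. A. Armstrong, \emph{Calculating the fundamental group of an orbit space}, Proc. Amer. Math. Soc. \textbf{84} (1982).

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[AM]{AM} A. Ayzenberg and M. Masuda, \emph{Orbit spaces of equivariantly formal torus actions of complexity one}, arXiv:1912.11696.

\bibitem[BP]{BP} S. Bai and D. Pomerleano, \emph{Equivariant formality in complex-oriented theories}, preprint, 2024.

\bibitem[BHP]{BHP} I. Biswas, A. Hogadi and A. J. Parameswaran, \emph{Fundamental group of a geometric invariant theoretic quotient}, arXiv:1410.5156.

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[tD]{tD} T. tom Dieck, \emph{Algebraic topology}, European Mathematical Society, 2008.

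\bibitem[EKMM]{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, American Mathematical Society, 1997.

\bibitem[GSD]{GSD} L. Godinho and M. E. Sousa-Dias, \emph{The fundamental group of $S^1$-manifolds}, arXiv:math/0505420.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{A normal form for the moment map}, in: Differential geometric methods in mathematical physics, Reidel, 1984.

\bibitem[Hu]{Hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem[I]{I} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983).

\bibitem[KT]{KT} Y. Karshon and S. Tolman, \emph{Topology of complexity one quotients}, arXiv:1810.01026.

\bibitem[K]{K} F. C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

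\bibitem[Kn]{Kn} F. Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory \textbf{12} (2002).

\bibitem[Le]{Le} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. \textbf{51} (2005).

\bibitem[L1]{L1} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds}, arXiv:math/0203075.

\bibitem[L2]{L2} H. Li, \emph{The fundamental group of symplectic manifolds with Hamiltonian Lie group actions}, arXiv:math/0605133.

\bibitem[L3]{L3} H. Li, \emph{The fundamental group of $G$-manifolds}, arXiv:0909.3179.

\bibitem[L4]{L4} H. Li, \emph{The fundamental groups of presymplectic Hamiltonian $G$-manifolds}, arXiv:2004.08062.

\bibitem[Ma]{Ma} C.-M. Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985).

\bibitem[PT]{PT} D. Pomerleano and C. Teleman, \emph{Integral Kirwan surjectivity}, preprint, 2025.

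\bibitem[S]{S} R. Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. \textbf{138} (1998).

\bibitem[Sm]{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957).

\end{thebibliography}

\end{document}
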